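# A short proof that the Teichmüller–Beltrami map is a real-analytic diffeomorphism on every stratum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyachi proved that the map $q\mapsto\|q\|\,[\bar q/|q|]$ embeds each stratum of quadratic differentials real-analytically in the tangent bundle of Teichmüller space, and that the Teichmüller metric is real-analytic on the image. We give a short proof that treats all strata at once and never computes the derivative of the map. Analyticity is read off from period coordinates. Nondegeneracy follows from a Hölder estimate for the inverse map, which comes from the triangle inequality. We also recover Miyachi's infinitesimal duality.

## 1. Introduction

Let $\mathcal T$ be the Teichmüller space of closed Riemann surfaces of genus $g$ with $n\ge0$ marked points, where $N=3g-3+n\ge1$. For $X\in\mathcal T$, let $Q(X)$ be the space of quadratic differentials on $X$ that are holomorphic except for at most simple poles at the marked points. Give it the norm $\|q\|=\int_X|q|$. These spaces form the cotangent bundle $\pi:\mathcal Q\to\mathcal T$.

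A Beltrami differential $\mu$ on $X$ defines a tangent vector $[\mu]$. The pairing and the Teichmüller metric are
$$
\langle[\mu],\psi\rangle=\int_X\mu\psi,\qquad
\tau(v)=\max_{\|\psi\|=1}\operatorname{Re}\langle v,\psi\rangle .
$$
The superscript $\times$ denotes the complement of the zero section. The *Teichmüller–Beltrami map* is
$$
B:\mathcal Q^\times\to T^\times\mathcal T,\qquad B(q)=\|q\|\,[\mu_q],\qquad \mu_q=\bar q/|q| .
$$
Since $|\mu_q|=1$ and $\mu_q\,q=|q|$ almost everywhere,
$$
\langle B(q),q\rangle=\|q\|^2,\qquad \tau(B(q))=\|q\|. \tag{1}
$$

A *stratum* of $\mathcal Q^\times$ is obtained by prescribing the orders of $q$ at the marked points, the orders of its other zeros, and whether $q$ is the square of an abelian differential.

**Theorem 1** (Miyachi [Mi24]). *For every stratum $S$, the set $B(S)$ is a real-analytic submanifold of $T\mathcal T$, and $B:S\to B(S)$ is a real-analytic diffeomorphism. The Teichmüller metric $\tau$ is real-analytic on $B(S)$.*

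This combines the two main theorems of [Mi24]. That paper treats $n=0$ and remarks that the results extend to $n>0$.

### Previous work

It is classical that $B$ is a homeomorphism. It is the Legendre transform of the Teichmüller metric [MOP, Proposition 4.2]. Royden [R] proved that $\|\cdot\|$ and $\tau$ are $C^1$ off the zero sections. He also showed that $\|\cdot\|$ is in general not $C^2$ at differentials with multiple zeros, so $B$ is not smooth on all of $\mathcal Q^\times$.

Masur [Ma95] showed that the Teichmüller flow is Hamiltonian. Dumas [D, Theorem 5.3] showed that the norm has positive complex Hessian on the strata of a single fibre $Q(X)$. Miyachi [Mi19] proved an analogue of Theorem 1 for the Teichmüller homeomorphism from a fixed base point.

To my knowledge, the only earlier proof of Theorem 1 is that of [Mi24]. It builds cohomological models of the second-order tangent and cotangent spaces of $\mathcal T$, expresses the symplectic form in them, and derives variational formulae (Chapters 5–11). It then computes the derivative of $B$ and analyses its kernel (Chapter 12). The last step is carried out for the principal stratum and sketched for the others, using the Hubbard–Masur and Dumas description of their tangent spaces.

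### What is new

The proof below uses none of this machinery. It relies on two standard facts, stated in §2, which [Mi24] also takes as background. It has three steps.

1. In period coordinates, $B=\text{area}\cdot\sum_j\bar z_j\,\partial\pi/\partial z_j$, which is real-analytic (§3).
2. The inverse of $B$ is locally Hölder with exponent $1/2$ (§4).
3. A $C^2$ map with such an inverse is an immersion (§5).

Step 1 is the familiar linearity of Teichmüller deformations in period coordinates, and I claim no novelty for it. See Kahn–Wright [KW] for a general formula for $d\pi$. The new part is the use of Steps 2 and 3 in place of the computation of $dB$. Step 2 holds across strata, and I have not found its estimate in the literature:

**Theorem 2.** *The map $B:\mathcal Q^\times\to T^\times\mathcal T$ is a homeomorphism, and $B^{-1}$ is locally Hölder continuous with exponent $1/2$.*

Section 6 proves the infinitesimal duality of [Mi24]. It is not needed for Theorems 1 and 2.

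## 2. Background

**(F1) The complex structure of $\mathcal T$** (Ahlfors–Bers theory; see [H, Chapter 6]). The surfaces $X\in\mathcal T$ are the fibres of a proper holomorphic submersion onto the complex manifold $\mathcal T$, and the marked points are holomorphic sections. The fibrewise quadratic differentials of this family form a holomorphic vector bundle $\mathcal Q$, which the pairing identifies with $T^*\mathcal T$. If $X^{t\mu}$ is the quasiconformal deformation of $X$ with Beltrami coefficient $t\mu$, then the curve $t\mapsto X^{t\mu}$ has velocity $[\mu]$ at $t=0$.

**(F2) Period coordinates** ([Ma82], [V], [MS]). Each stratum $S$ is a complex submanifold of $\mathcal Q^\times$. Any $q_0\in S$ can be cut into Euclidean triangles with vertices at the zeros and marked points. On each triangle $q_0=dw^2$, and the gluing maps have the form $w\mapsto\pm w+c$. The vectors $z=(z_1,\dots,z_k)$ of a suitable set of edges are holomorphic coordinates on $S$ near $q_0$, and the other edge vectors are fixed real linear combinations of them. The point with coordinates $z$ is obtained by gluing the triangles with these edge vectors in the same pattern. It is marked by the map that is affine on each triangle.

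### Local notation and continuity

Fix $X_0\in\mathcal T$ and holomorphic coordinates $x\in U\subset\mathbb C^N$ near $X_0$. Write cotangent vectors as $q=(x,p)$ and tangent vectors as $(x,v)$, so that the pairing is $v\cdot p=\sum_j v_jp_j$. We write $|\cdot|_E$ for the Euclidean norm in these coordinates.

After shrinking $U$, cover the family over $U$ by finitely many holomorphic charts $(x,\zeta)\in U\times\mathbb D$. Choose them so that marked points occur only at $\zeta=0$, and so that there is a smooth partition of unity $\rho_\alpha$ with supports in $|\zeta|\le1/2$. In the $\alpha$-th chart the differential $(x,p)$ is $f_\alpha(x,p,\zeta)\,\zeta^{-e_\alpha}d\zeta^2$, where $f_\alpha$ is holomorphic and $e_\alpha\in\{0,1\}$. Thus
$$
\|(x,p)\|=\sum_\alpha\int_{\mathbb D}\rho_\alpha(x,\zeta)\,|f_\alpha(x,p,\zeta)|\,d\sigma_\alpha(\zeta), \tag{2}
$$
where $\sigma_\alpha$ is $|\zeta|^{-e_\alpha}$ times area measure and so is finite. We record two consequences.

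**(a)** The function $H(q)=\|q\|^2$ is locally Lipschitz on $\mathcal Q$. Indeed, the integrands in (2) are locally Lipschitz in $(x,p)$, uniformly in $\zeta$.

**(b)** For $q\ne0$ and $\psi$ in the same fibre, the integrals $\int\mu_q\psi$ and $\int|\operatorname{Im}(\mu_q\psi)|$ depend continuously on $(q,\psi)$, also as the fibre varies. In particular, $B$ is continuous. This follows from dominated convergence in the same charts, because $|\mu_q|=1$ and $\mu_{q'}\to\mu_q$ almost everywhere as $q'\to q$.

Here $\mu_q\psi$ is a complex-valued area density, so its real and imaginary parts do not depend on the coordinate.

## 3. Analyticity

**Lemma 3.** *On each stratum $S$, the norm $\|\cdot\|$ and the map $B$ are real-analytic.*

*Proof.* Use the coordinates $z$ of (F2). The norm is the sum of the areas of the triangles. It is therefore a quadratic polynomial $A(z)$ in $\operatorname{Re}z$ and $\operatorname{Im}z$.

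Let $q\in Q(X)$ have coordinates $z$. For small real $t$, apply $w\mapsto w+t\bar w$ to every triangle of $q$. The resulting differential has coordinates $z+t\bar z$. These maps respect the gluings, so they define a marking-preserving quasiconformal map. Its Beltrami coefficient is $t\,d\bar w/dw=t\mu_q$, because $q=dw^2$. Hence
$$
\pi(z+t\bar z)=X^{t\mu_q}.
$$
The projection $\pi$ is holomorphic. Differentiating at $t=0$ and multiplying by $\|q\|$ gives
$$
B(z)=\Big(\pi(z),\ A(z)\sum_{j=1}^k\bar z_j\,\frac{\partial\pi}{\partial z_j}(z)\Big), \tag{3}
$$
which is real-analytic. ∎

## 4. The Hölder estimate

We first show that $H=\|\cdot\|^2$ is strongly convex along the fibres. Estimating an imaginary part by the defect in the triangle inequality is a familiar device in the theory of extremal quasiconformal maps (for that theory, see [GL]).

**Lemma 4.** *Let $K\subset U\times(\mathbb C^N\setminus\{0\})$ be compact. There is $c>0$ such that, for all $(x,p)\in K$ and $h\in\mathbb C^N$,*
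$$
H(x,p+h)\ \ge\ H(x,p)+2\operatorname{Re}(v\cdot h)+c\,|h|_E^2,
\qquad\text{where }(x,v)=B(x,p). \tag{4}
$$

*Proof.* Put $q=(x,p)$ and $\psi=(x,h)$, and set
$$
R=\int\operatorname{Re}(\mu_q\psi),\qquad I=\int|\operatorname{Im}(\mu_q\psi)| .
$$
Multiplying by $\mu_q$ does not change a modulus, and neither does changing the sign of an imaginary part. So, almost everywhere,
$$
|q+\psi|=\Big|\,|q|+\operatorname{Re}(\mu_q\psi)+i\,|\operatorname{Im}(\mu_q\psi)|\,\Big| .
$$
Integrating and using the triangle inequality gives $\|q+\psi\|\ge\big|\,\|q\|+R+iI\,\big|$. Since $\|q\|R=\operatorname{Re}(v\cdot h)$, squaring yields
$$
\|q+\psi\|^2\ \ge\ \|q\|^2+2\operatorname{Re}(v\cdot h)+R^2+I^2 .
$$

It remains to bound $R^2+I^2$ from below. Suppose $I=0$. Since $\mu_q\psi=(\psi/q)\,|q|$, the meromorphic function $\psi/q$ is real-valued away from its poles. By the open mapping theorem it is a real constant $\lambda$, and then $R=\lambda\|q\|$. Hence $R^2+I^2>0$ whenever $\psi\ne0$.

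By (b), $R^2+I^2$ has a positive minimum $c$ on the compact set where $(x,p)\in K$ and $|h|_E=1$. Scaling $h$ by positive real numbers gives $R^2+I^2\ge c\,|h|_E^2$ for all $h$. ∎

*Proof of Theorem 2.* Let $K$ be as in Lemma 4. Take $q=(x,p)$ and $q'=(x',p')$ in $K$, with $B(q)=(x,v)$ and $B(q')=(x',v')$. Apply (4) at $q$ with $h=p'-p$ and at $q'$ with $h=p-p'$. Adding the two inequalities gives
$$
\begin{aligned}
2c\,|p'-p|_E^2\ \le\ &\big[H(x,p')-H(x',p')\big]+\big[H(x',p)-H(x,p)\big]\\
&+2\operatorname{Re}\big((v'-v)\cdot(p'-p)\big).
\end{aligned}
$$
By (a), $H$ is Lipschitz on the product of the two projections of $K$, so both brackets are $O(|x'-x|_E)$. Since $K$ is bounded, the last term is $O(|v'-v|_E)$, and $|x'-x|_E^2=O(|x'-x|_E)$. Therefore
$$
|q'-q|_E^2\ \le\ C_K\,|B(q')-B(q)|_E\qquad(q,q'\in K). \tag{5}
$$

The map $B$ preserves fibres, so (5) shows that it is injective. It is continuous by (b). By invariance of domain it is a homeomorphism onto an open subset of $T^\times\mathcal T$.

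By (1), each restriction $Q(X)\setminus\{0\}\to T_X\mathcal T\setminus\{0\}$ is proper. Its image is thus both open and closed in a connected set, so $B$ is onto. Now (5) is the asserted Hölder estimate. ∎

## 5. Proof of Theorem 1

By Lemma 3 and Theorem 2, $B|_S$ is real-analytic and is a homeomorphism onto its image. We show that it is an immersion.

Let $\xi$ be a real tangent vector to $S$ in the kernel of $d(B|_S)$. Choose a smooth curve $q(t)$ in $S$ with $\dot q(0)=\xi$, and put $b(t)=B(q(t))$. Then $\dot b(0)=0$. Compare the times $t$ and $-t$ in the coordinates of §2. The second-order Taylor terms cancel, so
$$
b(t)-b(-t)=o(t^2),\qquad q(t)-q(-t)=2t\,\xi+o(t).
$$
By (5),
$$
4t^2|\xi|_E^2+o(t^2)=|q(t)-q(-t)|_E^2\le C_K\,|b(t)-b(-t)|_E=o(t^2).
$$
Hence $\xi=0$.

By the real-analytic inverse function theorem, a real-analytic immersion that is a homeomorphism onto its image is a real-analytic diffeomorphism onto a real-analytic submanifold. This proves the first assertion.

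On $B(S)$ we have $\tau=\|\cdot\|\circ(B|_S)^{-1}$ by (1). This is real-analytic by the first assertion and Lemma 3. ∎

Since $B$ is a homeomorphism, the sets $B(S)$ partition $T^\times\mathcal T$ and have the same closure relations as the strata $S$.

## 6. Infinitesimal duality

The remaining result announced in the abstract of [Mi24] follows from the standard argument for differentiating a Legendre transform. The argument also reproves Royden's $C^1$ theorem. Put $L=\tau^2$, and let subscripts denote the complex partial derivatives $\partial/\partial x$, $\partial/\partial p$ and $\partial/\partial v$.

**Proposition 5** (Royden [R], Miyachi [Mi24]). *The functions $H$ and $L$ are $C^1$ off the zero sections. If $(x,v)=B(x,p)$, then*
$$
H_p(x,p)=v,\qquad L_v(x,v)=p,\qquad L_x(x,v)=-H_x(x,p). \tag{6}
$$

*Proof.* Fix $(x,p)$ with $p\ne0$. For almost every $\zeta$, each integrand in (2) is smooth in the parameters near $(x,p)$. Its local Lipschitz constant is bounded independently of $\zeta$. By dominated convergence the first partial derivatives of (2) exist and are continuous, so $H$ is $C^1$.

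By (4), the function $h\mapsto H(x,p+h)-2\operatorname{Re}(v\cdot h)$ has a minimum at $h=0$. Hence $H_p=v$.

For any tangent vector $(y,u)$ and cotangent vector $(y,r)$, the definition of $\tau$ gives
$$
2\operatorname{Re}(u\cdot r)\le L(y,u)+H(y,r).
$$
By (1), equality holds when $(y,u)=B(y,r)$. Let $(x',v')=B(x',p')$, and define
$$
\Delta(r)=2\operatorname{Re}\big((v'-v)\cdot r\big)-\big(H(x',r)-H(x,r)\big).
$$
Use the equality at one of the points $(x,v)$, $(x',v')$ and the inequality at the other. This gives
$$
\Delta(p)\ \le\ L(x',v')-L(x,v)\ \le\ \Delta(p').
$$
As $(x',v')\to(x,v)$, Theorem 2 gives $p'\to p$. Since $H$ is $C^1$, both bounds equal
$$
2\operatorname{Re}\big((v'-v)\cdot p-H_x(x,p)\cdot(x'-x)\big)+o\big(|x'-x|_E+|v'-v|_E\big).
$$
So $L$ is differentiable and satisfies (6). Its derivatives are continuous because $B^{-1}$ is. ∎

To compare with [Mi24], recall that its dualization and switch maps are given in coordinates by
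$$
\mathrm{dual}^\dagger(x,p,\alpha,\beta)=(x,p,\beta,-\alpha),\qquad
\mathrm{Swh}(x,p,\alpha,\beta)=(x,\alpha,\beta,p).
$$
For $q=(x,p)$, the identities (6) therefore say that
$$
\mathrm{Swh}\circ(\mathrm{dual}^\dagger)^{-1}\big(-\partial H|_q\big)
=(x,H_p,-H_x,p)=(x,v,L_x,L_v)=\partial L|_{B(q)} .
$$
This is Miyachi's infinitesimal duality.
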